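\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\fw}{\,\overrightarrow{C}\,}
\newcommand{\bw}{\,\overleftarrow{C}\,}
\title{Stability of Dirac's theorem up to circumference $3k-4$\\ and its applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By Dirac's theorem, a $2$-connected non-Hamiltonian graph of minimum degree $k$ has circumference at least $2k$. Voss, and later Zhu, Gy\H{o}ri, He, Lv, Salia and Xiao, determined those of circumference at most $2k+1$. We characterize those of circumference at most $\ell$, for every $\ell\le 3k-4$ and every order $n>\ell$. They are exactly the spanning subgraphs of two kinds of graphs. The range is best possible, since the characterization fails at $\ell=3k-3$ for every $k\ge4$.

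As applications, we obtain an exact formula for the circumference of $3$-connected graphs in this range, an analogous theorem for paths, and the list of graphs for $\ell=2k+2$.
\end{abstract}

\section{Introduction}

\subsection*{Circumference of graphs}

The circumference $c(G)$ of a graph $G$ is the length of its longest cycle. The basic lower bound in terms of the minimum degree $\delta(G)$ dates from 1952.

\begin{theorem}[Dirac \cite{Dirac}]
If $G$ is a $2$-connected $n$-vertex graph and $\delta(G)\ge k$, then $c(G)\ge\min\{n,2k\}$.
\end{theorem}

A stability version describes the graphs that come close to this bound. We write $G\cup H$ for the disjoint union, $G+H$ for the join, $bG$ for $b$ disjoint copies of $G$, and $I_b$ for $bK_1$. The following is the main theorem of Zhu, Gy\H{o}ri, He, Lv, Salia and Xiao \cite{Zhu}. Ning and Yuan \cite{NY} pointed out that it also appears in the book of Voss \cite{Voss}. We omit the additional families that occur for $k\in\{3,4\}$.

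\begin{theorem}[Voss \cite{Voss}; Zhu et al.\ \cite{Zhu}]\label{thm:old}
Let $G$ be a $2$-connected non-Hamiltonian graph with $\delta(G)=k\ge5$ and $c(G)\le 2k+1$. Then $G$ is a subgraph of some $K_k+(K_2\cup I_b)$, of some $K_2+(K_k\cup bK_{k-1})$, or of a triangle with copies of $K_{k+1}$ glued onto two of its edges.
\end{theorem}

Ning and Yuan \cite{NY} allowed one vertex of smaller degree, still with $c(G)\le 2k+1$. For larger circumference, Fomin, Golovach, Sagunov and Simonov \cite{FGSS} found a necessary condition. Under mild side conditions, if $c(G)<2k+t$ and $t\le k/24$, then $G$ has a vertex cover of size at most $k+2t$ or has what they call a Dirac decomposition. For non-Hamiltonian graphs of minimum degree at least about $8n/17$, H\"aggkvist \cite{Hag} found a large set $S$ such that $G-S$ cannot be covered by $|S|$ disjoint paths; see also Dankelmann, Niessen and Schiermeyer \cite{DNS}.

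Another line of work studies what a longest cycle can miss. It includes results of Voss \cite{Voss} and Jung \cite{Jung} on $3$-connected graphs and the recent work of Ma, Ning and Zhao \cite{MNZ} on higher connectivity. We will use one result of this kind, the minimum degree case of a theorem on degree sums. Here $p(G)$ is the number of vertices of a longest path.

\begin{theorem}[Ozeki, Yamashita \cite{OY}]\label{thm:OY}
If $G$ is $3$-connected and $c(G)\le 3\delta(G)-4$, then $p(G)\le c(G)+1$.
\end{theorem}

\noindent\textbf{Two classes of extremal graphs.}
A \emph{linear forest} is a disjoint union of paths. Let $\lambda(F)$ be the largest number of edges of a linear forest in $F$. The first class, in the spirit of H\"aggkvist's obstruction, is
\[
\A_{k,\ell}=\{K_s+F:\ s\ge k,\ \ 2s+\lambda(F)\le \ell\}.
\]

A graph is \emph{glued} from the \emph{pieces} $J_1,\dots,J_m$, where $m\ge2$, if it is their union and each $J_i$ with $i\ge2$ meets $J_1,\dots,J_{i-1}$ altogether in exactly one edge and its two ends. An edge is \emph{shared} if it lies in at least two pieces. We allow four types of pieces, and we give a weight $\omega(e,f)$ to any two shared edges of the same piece.
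\begin{itemize}
\item[(P1)] An \emph{end piece}: a clique of order at least $k+1$ with exactly one shared edge.
\item[(P2)] A $K_4$ whose shared edges are two disjoint edges. Here $\omega=2$.
\item[(P3)] A triangular prism whose shared edges are the three edges between its triangles. Here $\omega=4$.
\item[(P4)] A \emph{cone} $\{u\}+T$, where $T$ is $K_2$ or is $2$-connected, with at least two shared edges, all containing $u$. A vertex $r$ of $T$ is a \emph{root} if $ur$ is shared. Here $\omega(ur,ur')$ is the length of a longest $(r,r')$-path in $T$.
\end{itemize}
A \emph{chain} is a sequence of distinct pieces $Q_1,\dots,Q_q$, where $q\ge2$, such that $Q_i$ and $Q_{i+1}$ have an edge $e_i$ in common and $e_1,\dots,e_{q-1}$ are distinct. It is \emph{full} if $Q_1$ and $Q_q$ are end pieces. The \emph{length} of a full chain is
\[
|Q_1|+|Q_q|-2+\sum_{i=2}^{q-1}\omega(e_{i-1},e_i),
\]
where $|Q|$ is the number of vertices of $Q$. The class $\B_{k,\ell}$ consists of the graphs glued from pieces of types (P1)--(P4) in which every full chain has length at most $\ell$.

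Our main result is the following.

\begin{theorem}\label{thm:main}
Let $2k\le \ell\le 3k-4$, and let $G$ be a $2$-connected graph on $n>\ell$ vertices with $\delta(G)\ge k$. Then $c(G)\le \ell$ if and only if $G$ is a spanning subgraph of a member of $\A_{k,\ell}\cup\B_{k,\ell}$.
\end{theorem}

The range is best possible for every $k\ge4$. For $b\ge k$, the graphs
\[
K_3+bK_{k-2}\qquad\text{and}\qquad K_{k-1}+bK_2
\]
have minimum degree $k$ and circumference $3k-3$. They are $3$-connected, whereas each member of $\B_{k,3k-3}$ has a $2$-cut. They contain a path with $3k-2$ edges, whereas each member of $\A_{k,3k-3}$ has $\lambda\le 3k-3$. The second graph shows that even $(k-1)$-connectivity does not extend the range. For $k=4$ it is the sporadic graph $K_3+bK_2$ of \cite{Voss,Zhu}. Unlike \cite{FGSS,NY}, we do not allow vertices of degree less than $k$.

\subsection*{Applications to longest cycles and paths}

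Theorem~\ref{thm:old} has been used to count cycles in graphs of bounded circumference \cite{ZW,Zhu}. Our applications concern longest cycles and paths themselves.

\medskip
\noindent\textbf{Notation.}
Graphs are finite and simple. We write $N(v)$ for the neighborhood of $v$, $d(v)$ for its degree, and $d_X(v)$ for its number of neighbors in a set or subgraph $X$. A vertex is \emph{complete} to $X$ if it is adjacent to every vertex of $X$, and \emph{universal} if it is adjacent to all other vertices. The length of a path is its number of edges. A \emph{cover} of $F$ is a spanning linear forest; the vertex of a one-vertex path counts as both of its ends. The least number of paths in a cover is $\pi(F)=|F|-\lambda(F)$.

\medskip
\noindent\textbf{Results.}
For $3$-connected graphs, a single neighborhood accounts for the circumference.

\begin{theorem}\label{thm:formula}
If $G$ is $3$-connected and non-Hamiltonian and $c(G)\le 3\delta(G)-4$, then
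\[
c(G)=\lambda(G)=\min_{v\in V(G)}\bigl(2d(v)+\lambda(G-N(v))\bigr).
\]
\end{theorem}

\begin{theorem}\label{thm:path}
Let $2k+1\le \ell\le 3k-2$, and let $G$ be a connected graph on $n>\ell$ vertices with $\delta(G)\ge k$. Then $p(G)\le\ell$ if and only if $G$ is a spanning subgraph of one of the following.
\begin{itemize}
\item A graph $K_s+F$ with $s\ge k$ and $2s+1+\lambda(F)\le\ell$.
\item A connected graph with a cut vertex in which any two end-blocks $B,B'$ are cliques with $|B|+|B'|+h\le\ell+1$, where $h$ is the length of a longest path between their cut vertices.
\end{itemize}
\end{theorem}

Finally, we spell out the first case beyond Theorem~\ref{thm:old}.

\begin{theorem}\label{thm:next}
Let $k\ge6$, and let $G$ be a $2$-connected graph on $n\ge 2k+3$ vertices with $\delta(G)\ge k$ and $c(G)\le 2k+2$. Then $G$ is a spanning subgraph of one of the following.
\begin{itemize}
\item $K_{k+1}+I_{n-k-1}$, $K_k+(K_3\cup I_{n-k-3})$ or $K_k+(2K_2\cup I_{n-k-4})$.
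\item A $K_4$ with copies of $K_{k+1}$ glued onto two disjoint edges, or onto the three edges at one vertex.
\item A member of $\B_{k,2k+2}$ in which the pieces other than end pieces, if any, are triangles that all contain one edge.
\end{itemize}
\end{theorem}

\section{Preliminaries}

We quote three classical results.

\begin{lemma}[Erd\H{o}s, Gallai \cite{EG}; Bondy, Jackson \cite{BJ}]\label{lem:EG}
Let $x,y$ be distinct vertices of a $2$-connected graph $G$. If all other vertices have degree at least $d$, then $G$ has an $(x,y)$-path of length at least $d$. If $|G|\ge4$, one further vertex may be exempted from the degree condition.
\end{lemma}

If $G$ is $2$-connected and $D$ is a component of $G-\{x,y\}$, then the subgraph induced by $V(D)\cup\{x,y\}$ becomes $2$-connected once $xy$ is added. So if all vertices of $D$ have degree at least $d\ge2$ in $G$, then some $(x,y)$-path of length at least $d$ has its interior in $D$.

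\begin{lemma}[Kopylov \cite{Kop}]\label{lem:Kop}
If $P$ is a path with ends $x,y$ in a $2$-connected graph $G$, then $c(G)\ge\min\{|P|,d_P(x)+d_P(y)\}$.
\end{lemma}

\begin{lemma}[Lov\'asz {\cite[Problem 6.67]{Lov}}]\label{lem:Lov}
Three pairwise disjoint edges of a $3$-connected graph lie on a common cycle unless they form an edge cut.
\end{lemma}

\subsection*{Paths and cycles through given vertices and edges}

The next two lemmas use standard methods. In particular, Lemma~\ref{lem:edges}(a) is close to results of Enomoto \cite{Eno} and Jung \cite{Jung2}, and its proof is the usual attachment argument, as in Fan \cite{Fan}.

\begin{lemma}\label{lem:root}
Let $r,r'$ be distinct vertices of a $2$-connected graph $T$, and let $P$ be a path from $r$ to a vertex $z$. Then some $(r,r')$-path has at least $d_P(z)$ vertices.
\end{lemma}

\begin{proof}
Put $d=d_P(z)$. Take two copies of $T$, join the two copies of $r$, and join the two copies of $r'$. The result is $2$-connected, and the copies of $P$ form a path with at least $2d+2$ vertices. Lemma~\ref{lem:Kop} gives a cycle of length at least $2d$. If it meets both copies of $T$, it contains an $(r,r')$-path in each, and we take the longer one. Otherwise, join $r$ and $r'$ to it by disjoint paths in $T$ and use the longer arc.
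\end{proof}

\begin{lemma}\label{lem:edges}
Let $J$ be $3$-connected, let $M\subseteq E(J)$, and suppose that every vertex not incident with $M$ has degree at least $k$.
\begin{itemize}
\item[(a)] If $M$ is a single edge, it lies on a cycle of length at least $\min\{|J|,2k-2\}$.
\item[(b)] If $M$ consists of two disjoint edges, they lie on a cycle of length at least $\min\{|J|,k-1\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $P$ be a longest path between the ends of the edge, so $|P|\ge3$. Suppose that $J-V(P)$ has a component $D$. We show that $|P|\ge 2k-2$.

Let $N$ be a set of vertices of $P$ that have neighbors in $D$. A \emph{gap} is a subpath of $P$ between consecutive members of $N$. If the ends of a gap are adjacent to the two ends of a path of length $h\ge0$ in $D$, then the gap has at least $h+1$ inner vertices. Choosing such a path for each gap, we get
\begin{equation}\label{eq:gaps}
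|P|\ge 2|N|-1+\sum h.
\end{equation}

Suppose first that $D$ has two end-blocks $B_1,B_2$, with cut vertices $b_1,b_2$. Let $N_i$ be the set of neighbors of $B_i-b_i$ on $P$, and let $N=N_1\cup N_2$. By $3$-connectivity $|N_i|\ge2$, so some gap has one end in $N_1$ and the other in $N_2$. Each vertex of $B_i-b_i$ has degree at least $k-|N|$ in $B_i$. It is therefore joined to $b_i$ in $B_i$ by a path of length at least $k-|N|$, by Lemma~\ref{lem:EG}, or trivially if $B_i=K_2$. This gap has $h\ge 2(k-|N|)$, and \eqref{eq:gaps} gives $|P|\ge 2k-1$.

Now suppose that $D$ has no cut vertex, and let $N$ consist of all its neighbors on $P$. If $|D|=1$, then $|N|\ge k$ and we are done. Call a gap \emph{wide} if two disjoint edges join its ends to $D$. The ends of any other gap have the same unique neighbor in $D$. Hence there is a wide gap between any two disjoint edges from $P$ to $D$. If $|D|=2$, then $|N|\ge k-1$ and some gap is wide, so $|P|\ge 2k-2$. If $|D|\ge3$, Menger's theorem gives three disjoint edges from $P$ to $D$, and thus two wide gaps. Each has $h\ge k-|N|$ by Lemma~\ref{lem:EG}, so $|P|\ge 2k-1$.

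(b) Let $C$ be a longest cycle containing $M$, and let $P_1,P_2$ be the paths left when $M$ is deleted from $C$. Suppose that $|C|\le k-2$, so that $k\ge6$, and that $J-V(C)$ has a component $D$. No vertex of $D$ is adjacent to two consecutive vertices of $P_i$. So each has at most $|C|/2+1\le k/2$ neighbors on $C$, and at least three in $D$.

Let $B$ be an end-block of $D$, or $D$ itself if it has no cut vertex. Then $|B|\ge4$. Among the vertices of $B$ that are not cut vertices of $D$, choose $z$ with $d=d_C(z)$ largest. By Lemma~\ref{lem:EG}, any two vertices of $B$ are joined in $B$ by a path of length at least $k-d$.

There are three disjoint paths from $B$ to $C$ with interiors outside both, and two of them end on the same $P_i$. Among all such pairs, choose one whose ends are closest on $P_i$. By the maximality of $C$, at least $k-d+1$ vertices of $P_i$ lie strictly between these ends. None of them is adjacent to $z$, since such an edge could replace one of the two paths (the one starting at $z$, if there is one). Thus $|C|\ge(k-d+1)+d$, a contradiction.
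\end{proof}

\subsection*{Covers with prescribed ends}

For $U\subseteq V(F)$, a \emph{$U$-cover} is a cover of $F$ in which all ends of paths lie in $U$. The following interpolation lemma is the main tool for the $3$-connected case.

\begin{lemma}\label{lem:cover}
Let $V(F)$ be partitioned into $U$ and $W$, with $d(w)>|W|$ for all $w\in W$. If $F$ has a $U$-cover with $j\ge1$ paths, then it has a $U$-cover with exactly $i$ paths whenever $\pi(F)\le i\le j$.
\end{lemma}

\begin{proof}
We use induction on $|F|$. First let $i=\pi(F)$. Take a cover with $i$ paths and the fewest ends in $W$, and suppose that $w\in W$ is an end. Orient the paths so that $w$ is last on its path. As $i$ is minimum, $w$ is not adjacent to the last vertex of another path. So every neighbor $z$ of $w$ has a successor $z^+$, and since $d(w)>|W|$, one of these successors lies in $U$. Replacing $zz^+$ by $zw$ gives a cover with $i$ paths and fewer ends in $W$, a contradiction.

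It remains to pass from a $U$-cover $L$ with $i<j$ paths to one with $i+1$ paths. If $L$ has an edge inside $U$, delete it. Otherwise $L-U$ consists of exactly $b=|U|-i\ge1$ paths, which we call \emph{segments}. Deleting $U$ from the cover with $j$ paths shows that
\[
1\le\pi(F[W])\le |U|-j\le b-1.
\]
Orient the paths of $L$. If the first vertices of two segments are adjacent, add that edge and delete the two edges to their predecessors. This gives a $U$-cover with $i+1$ paths. So we may assume that the first vertices of the segments are independent, and likewise the last vertices. Then every end of a segment has at most $|W|-b$ neighbors in $W$, and hence more than $b$ in $U$.

Let $U'=\{w\in W:d_U(w)\ge b\}$ and $W'=W\setminus U'$. The segments form a $U'$-cover of $F[W]$ with $b$ paths, so $|W'|\le|W|-b$. Every $w\in W'$ has $d_W(w)>|W|-b\ge|W'|$. By induction, $F[W]$ has a $U'$-cover with $b-1$ paths.

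Add the vertices of $U$ to this cover as isolated vertices. Then join its $2(b-1)$ ends in $U'$ to vertices of $U$, one at a time, keeping a linear forest. At each step at most $2b-3$ edges have been added, so at most $b-2$ vertices of $U$ already have degree two. At most one further vertex would close a cycle. The current end has at least $b$ neighbors in $U$, so the step is possible. We obtain a $U$-cover with no edge inside $U$ and with $b-1$ segments. It has $|U|-(b-1)=i+1$ paths.
\end{proof}

\subsection*{The hopping lemma}

Let $G$ be non-Hamiltonian, and let $C$ be an oriented cycle that misses only the vertex $v$. We write $x^+$ and $x^-$ for the successor and predecessor of $x$ on $C$, and similarly for sets. The forward and backward arcs from $x$ to $y$ are $x\fw y$ and $x\bw y$. Put $Y_0=\emptyset$. For $j\ge1$, let $X_j$ be the set of vertices of $C$ with a neighbor in $Y_{j-1}\cup\{v\}$, and let $Y_j=X_j^+\cap X_j^-$. Both sequences are increasing. Put
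\[
X=\bigcup_j X_j,\qquad Y=\{v\}\cup\bigcup_jY_j=\{v\}\cup(X^+\cap X^-).
\]
Call a Hamiltonian path of $G-v$ \emph{forbidden} if its ends lie in $X$, and $z\in N(v)$ whenever $y\in Y$ and $yz$ is an edge of the path but not of $C$.

The next lemma is Woodall's hopping lemma \cite{Woo}; for its last assertion, compare Jackson \cite{Jac}. We need the statement about paths, so we include Woodall's argument.

\begin{lemma}\label{lem:hop}
There is no forbidden path. Moreover, $X$ contains no two consecutive vertices of $C$, the set $Y$ is disjoint from $X$ and has all its neighbors in $X$, and each of $X^+$ and $X^-$ is independent.
\end{lemma}

\begin{proof}
Call a Hamiltonian path of $G-v$ \emph{$j$-good} if its ends lie in $X_j$ and, for every $t<j$, the path-neighbors of each vertex of $Y_t$ lie in $X_t$. A forbidden path is $j$-good for large $j$. There is no $1$-good path, as $G$ is non-Hamiltonian. Assume that there is no $i$-good path. We show that there is no $(i+1)$-good path.

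No two vertices of $X_i$ are consecutive on $C$, since deleting the edge between them would leave an $i$-good path. Hence $X_i\cap Y_i=\emptyset$. Suppose that $y\in X_{i+1}\cap Y_i$. Then $y$ has a neighbor $y'\in Y_i$, and neither lies in $Y_{i-1}$, as neither lies in $X_i$. But then $y^-\bw y'y\fw y'^-$ is $i$-good. Thus $X_{i+1}\cap Y_i=\emptyset$.

Let $a_1\dots a_q$ be $(i+1)$-good. Its ends are outside $Y_i$, and we may assume that $a_q\notin X_i$. Then $a_q$ has a neighbor $a_h\in Y_i\setminus Y_{i-1}$. If $a_1\in X_i$, consider the path $a_1\dots a_ha_q\dots a_{h+1}$. Otherwise $a_1$ has a neighbor $a_g\in Y_i\setminus Y_{i-1}$, and we consider
\[
a_{g-1}\dots a_1a_g\dots a_ha_q\dots a_{h+1}\ \text{ if }g\le h,\qquad
a_{h-1}\dots a_1a_g\dots a_qa_h\dots a_{g-1}\ \text{ if }g>h.
\]
In each case the ends lie in $X_i$ and the new edges avoid $Y_{i-1}$. So the path is $i$-good, a contradiction.

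It follows that there is no forbidden path, that $X$ has no consecutive vertices, and that $X\cap Y=\emptyset$. In particular $v$ has no neighbor in $Y$, so all neighbors of $Y$ lie in $X$. Finally, suppose that $x^+z^+$ is an edge with $x,z\in X$. Neither of its ends lies in $X$, so neither lies in $Y$. Then $x\bw z^+x^+\fw z$ is forbidden. The proof for $X^-$ is symmetric.
\end{proof}

\section{Proof of the stability theorem}

\subsection*{Maximal non-Hamiltonian graphs}

A non-Hamiltonian graph is \emph{maximal} if adding any missing edge makes it Hamiltonian. The $3$-connected case of Theorem~\ref{thm:main} will be reduced to the following statement.

\begin{lemma}\label{lem:max}
Let $G$ be a maximal non-Hamiltonian graph on $n\le 3k$ vertices with $\delta(G)\ge k$ and $c(G)=n-1$. Then the set $S$ of its universal vertices satisfies $|S|\ge k$ and $\pi(G-S)>|S|$.
\end{lemma}

\begin{proof}
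Take $C,v,X,Y$ as in Lemma~\ref{lem:hop}. Write $|X|=k+a$, where $a\ge0$ because $N(v)\subseteq X$. The graph $C-X$ consists of $|X|$ paths, and those with one vertex make up $Y\setminus\{v\}$. Let $m$ be the number of the other paths. Let $A$, $B$ and $Z$ be the sets of their first, last and inner vertices. By Lemma~\ref{lem:hop}, each of $A$ and $B$ is independent. We have $|Y|=|X|-m+1$ and $n=2|X|+m+|Z|+1$. Since $n\le3k$,
\begin{equation}\label{eq:count}
k\ge m+|Z|+2a+1\qquad\text{and}\qquad |Y|\ge 3a+2.
\end{equation}
We define $S$ to be the set of vertices complete to $Y$, and show later that these are the universal vertices. Note that $S\subseteq N(v)\subseteq X$. Put $X'=X\setminus S$.

\begin{claim}\label{cl:closure}
We have $|X'|\le 3a/2$ and $S\neq\emptyset$. If a vertex $w\notin S$ is not complete to $S$, then $d_X(w)\le m-1$.
\end{claim}

\begin{proof}
We argue as for the Bondy--Chv\'atal closure \cite{BC}. Let $x,w$ be distinct non-adjacent vertices. By maximality, there is a Hamiltonian path from $x$ to $w$. If $y\in Y$ is adjacent to $x$, then its predecessor on this path lies in $X$. That predecessor is not adjacent to $w$, since $G$ is non-Hamiltonian. Hence
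\begin{equation}\label{eq:closure}
d_Y(x)+d_X(w)\le|X|.
\end{equation}
For $x\in S$ this gives $d_X(w)\le|X|-|Y|=m-1$.

Each $x\in X'$ has a non-neighbor $w\in Y$, and $d_X(w)\ge k$. So $d_Y(x)\le a$ by \eqref{eq:closure}. On the other hand, each vertex of $Y$ has at most $a$ non-neighbors in $X$. Counting non-edges between $X'$ and $Y$ gives $|X'|(|Y|-a)\le a|Y|$. As $|Y|-a\ge\frac23|Y|$, we get $|X'|\le 3a/2$. Finally $|X|\ge 3a+1$ by \eqref{eq:count}, so $S\ne\emptyset$.
\end{proof}

\begin{claim}\label{cl:ends}
Every vertex of $A\cup B$ is complete to $S$.
\end{claim}

\begin{proof}
By symmetry it suffices to treat $A$. Fix $y\in Y\setminus\{v\}$, and order the vertices of $C$ in the forward direction starting from $y$. Suppose that $u$ is the last vertex of $A$ that is not complete to $S$. It has no neighbors in $A\cup Y$. By Claim~\ref{cl:closure} and \eqref{eq:count},
\[
d_B(u)\ge k-(m-1)-|Z|\ge 2a+2\ge |X'|+2.
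\]
So $u$ has two neighbors in $B$ whose successors lie in $S$. If one of them, say $w$, comes before $u$, then
\[
u^-\bw w^+\,y\fw w\,u\fw y^-
\]
is a forbidden path.

Otherwise both come after $u$. Let $w$ be the later one, and let $x\in S$ be the successor of the earlier one. The vertex $x^+$ belongs to $A\cup Y$, so it lies strictly between $u$ and $w$. By the definition of $S$ and the choice of $u$, it is complete to $S$, and in particular adjacent to $w^+$. Then
\[
x\bw u\,w\bw x^+\,w^+\fw u^-
\]
is a forbidden path. Both cases contradict Lemma~\ref{lem:hop}.
\end{proof}

\begin{claim}\label{cl:univ}
The graph $F=G-S$ has $\pi(F)>|S|$, and $S$ is the set of universal vertices.
\end{claim}

\begin{proof}
Let $U$ be the set of vertices of $F$ complete to $S$, and let $W=V(F)\setminus U$. By Claim~\ref{cl:ends}, $W\subseteq X'\cup Z$. By Claim~\ref{cl:closure} and \eqref{eq:count}, every $w\in W$ has
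\[
d_F(w)\ge k-(m-1)\ge|Z|+2a+2>|W|.
\]
The paths of $C-S$ have their ends in $A\cup B\cup Y\subseteq U$. Together with $v$ they form a $U$-cover of $F$ with $|S|+1$ paths. If $\pi(F)\le|S|$, then Lemma~\ref{lem:cover} gives a $U$-cover with exactly $|S|$ paths. Alternating these paths with the vertices of $S$ produces a Hamiltonian cycle of $G$. Therefore $\pi(F)>|S|$.

It follows that $K_{|S|}+F$ is non-Hamiltonian, so it equals $G$ by maximality. Conversely, $Y$ is an independent set with at least two vertices. So a universal vertex lies outside $Y$, and hence in $S$.
\end{proof}

It remains to show that $|S|\ge k$. Suppose not. Then every vertex of $Y$ has a neighbor in $F$, and all such neighbors lie in $X'$. We use the standard expansion argument based on Hall's theorem. Since $|Y|\ge2|X'|$, there is a minimal non-empty set $Y'\subseteq Y$ whose neighborhood $R$ in $F$ satisfies $|Y'|\ge2|R|$. Note that $R\ne\emptyset$.

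Every non-empty $R'\subseteq R$ has at least $2|R'|$ neighbors in $Y'$. Otherwise, deleting these neighbors would leave a proper subset of $Y'$ with more than $2|R\setminus R'|$ vertices and with its neighborhood inside $R\setminus R'$, contrary to minimality. By Hall's theorem, $F$ contains $|R|$ disjoint three-vertex paths with centers in $R$ and ends in $Y'$. The vertices of $Y'$ are isolated in $F-R$, so $\lambda(F)\ge\lambda(F-R)+2|R|$. Hence
\[
\pi(F-R)\ge\pi(F)+|R|>|S|+|R|.
\]
Thus $G$ stays non-Hamiltonian when the vertices of $R$ are made universal. By maximality they are universal already, which contradicts $R\cap S=\emptyset$.
\end{proof}

We now prove the necessity part of Theorem~\ref{thm:main}. Put $c=c(G)$, so that $2k\le c\le\ell\le 3k-4$. By adding edges we may assume that $G$ is \emph{saturated}, meaning that adding any further edge increases the circumference.

\subsection*{The $3$-connected case}

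Suppose that $G$ is $3$-connected. We show that $G\in\A_{k,c}$. The graph $G_j=K_j+G$ is $3$-connected and has minimum degree at least $k+j$. We claim that
\begin{equation}\label{eq:cone}
c(G_j)\le c+2j\qquad\text{for all }j\ge0.
\end{equation}
This is clear for $j=0$. If it holds for $j$, then $c(G_j)\le3(k+j)-4$. Theorem~\ref{thm:OY} then gives $c(G_{j+1})=p(G_j)+1\le c(G_j)+2$, proving \eqref{eq:cone}.

Let $r=n-c\ge1$ and $G'=G_{r-1}$. Then
\[
|G'|=c+2r-1\le 3(k+r-1),
\]
and $G'$ is non-Hamiltonian by \eqref{eq:cone}. We check that $G'$ is maximal and has circumference $|G'|-1$. Both statements are immediate if $r=1$, so let $r\ge2$.

As $G$ is connected, it has a path with $c+1$ vertices. Take this path and $r-2$ further vertices of $G$, and link them through the $r-1$ new vertices. This gives a cycle that misses just one vertex of $G'$.

Now add any missing edge to $G$. The new graph has a cycle longer than $c$. It is connected and $n\ge c+2$, so it has a path with $c+2$ vertices. This path and the remaining $r-2$ vertices can be linked in the same way into a Hamiltonian cycle. So $G'$ is maximal.

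Apply Lemma~\ref{lem:max} to $G'$, with $k+r-1$ in place of $k$. It follows that $G=K_s+F$ with $s\ge k$ and $\pi(F)\ge s+r$. Therefore
\[
2s+\lambda(F)=2s+(n-s)-\pi(F)\le n-r=c,
\]
as required.

\subsection*{The case of a $2$-cut}

We first record four properties of any graph $H$ glued from pieces that are triangles or $3$-connected.
\begin{itemize}
\item[(G1)] The incidence graph between pieces and shared edges is a tree. Chains correspond to its paths between pieces.
\item[(G2)] Each piece $J$ is an induced subgraph. The neighborhood of each component of $H-V(J)$ is the pair of ends of a shared edge of $J$, and every shared edge of $J$ arises in this way.
\item[(G3)] Let $Q_1,\dots,Q_q$ be a chain, and let $C_i$ be a cycle of $Q_i$ through those of $e_{i-1},e_i$ that are defined. Deleting $e_1,\dots,e_{q-1}$ from the union of the $C_i$ leaves a cycle of length $2+\sum_i(|C_i|-2)$.
\item[(G4)] A vertex set that is not contained in a piece meets two components of $H-\{x,y\}$ for some shared edge $xy$.
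\end{itemize}
All four follow by induction on the number of pieces, because gluing a piece $J$ onto an edge $xy$ adds the connected graph $J-\{x,y\}$, whose neighborhood is the clique $\{x,y\}$.

Now suppose that the saturated graph $G$ has a $2$-cut. The next claim is a simple case of Tutte's decomposition.

\begin{claim}
$G$ is glued from pieces that are triangles or $3$-connected.
\end{claim}

\begin{proof}
The vertices of every $2$-cut $\{x,y\}$ are adjacent. Indeed, if we add $xy$, a cycle through it meets only one component of $G-\{x,y\}$, and we can replace $xy$ by a path through another component. So adding $xy$ does not increase the circumference.

We prove the claim by induction for all $2$-connected graphs that have a $2$-cut and in which every $2$-cut is an edge. Choose a $2$-cut $\{x,y\}$ and a component $D$ of $G-\{x,y\}$ with $|D|$ minimum. Let $J$ be the subgraph induced by $V(D)\cup\{x,y\}$. Suppose that a set $R$ of at most two vertices disconnects $J$ or $G-V(D)$. Since $xy$ is an edge, one of the resulting components avoids $x$ and $y$, and it is also a component of $G-R$. In the case of $J$ it would be smaller than $D$. So $J$ is a triangle or $3$-connected. Also $G-V(D)$ is $2$-connected, and its $2$-cuts are $2$-cuts of $G$. If it has none, it is a single piece. Otherwise we apply induction to it.
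\end{proof}

Fix a piece $J$. By (G2), a vertex of $J$ that lies on none of its shared edges has degree at least $k$ in $J$. By (G2) and the remark after Lemma~\ref{lem:EG}, each shared edge of $J$ can be replaced by a path of length at least $k$ with its interior outside $J$. These interiors are disjoint. So a cycle of $J$ with $\mu$ shared edges has length at most $3k-4-\mu(k-1)$. This means that
\begin{equation}\label{eq:mu}
\mu\le2,\qquad\text{and the length is at most }
\begin{cases}2k-3&\text{if }\mu=1,\\ k-2&\text{if }\mu=2.\end{cases}
\end{equation}

\begin{claim}\label{cl:pieces}
One of the following holds.
\begin{itemize}
\item[(i)] $J$ has exactly one shared edge, this edge lies on a Hamiltonian cycle of $J$, and $|J|\ge k+1$.
\item[(ii)] $J$ is of type (P2) or (P3).
\item[(iii)] $J$ has at least two shared edges, and they all contain one vertex $u$.
\end{itemize}
\end{claim}

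\begin{proof}
If $J$ has only one shared edge, then it has a vertex of degree at least $k$. So $|J|\ge k+1$ and $J$ is $3$-connected. Now (i) follows from Lemma~\ref{lem:edges}(a) and \eqref{eq:mu}.

Suppose that $J$ has at least two shared edges. They contain no triangle, by \eqref{eq:mu}. So if they pairwise intersect, then (iii) holds. We may therefore assume that $J$ has disjoint shared edges $e$ and $f$. In particular, $J$ is $3$-connected.

If there is no other shared edge, then $|J|\le k-2$ by Lemma~\ref{lem:edges}(b) and \eqref{eq:mu}. Then no vertex has degree at least $k$ in $J$, so every vertex lies on $e$ or $f$. Thus $J=K_4$, which is type (P2).

Let $g$ be another shared edge. If $g$ meets both $e$ and $f$, the three edges form a path, which extends to a cycle because deleting its two inner vertices leaves $J$ connected. If $g$ meets only one of them, say $e=xy$ and $g=yz$, then the $2$-connected graph $J-y$ has an $(x,z)$-path through $f$. Both cases contradict \eqref{eq:mu}. So $e,f,g$ are pairwise disjoint, and they form an edge cut by Lemma~\ref{lem:Lov}. As $J$ is $3$-edge-connected, this cut is minimal and its two sides are connected. There is no fourth shared edge $g'$, since the symmetric difference of the cuts $\{e,f,g\}$ and $\{e,f,g'\}$ would be a cut with two edges.

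Let $a_1,a_2,a_3$ be the ends of $e,f,g$ on one side. Suppose that this side has further vertices, and let $D$ be a component of the subgraph they induce. The graph $J-a_3$ is $2$-connected, and the vertices of $D$ have degree at least $k-1$ in it. Hence there is an $(a_1,a_2)$-path through $D$ of length at least $k-1$. Closing it through $e$, $f$ and the other side contradicts \eqref{eq:mu}. So each side has three vertices. By $3$-connectivity both sides are triangles, and $J$ is of type (P3).
\end{proof}

Complete each piece as in (i) to a clique. In each piece $J$ as in (iii), join $u$ to all of $T=J-u$, which is $K_2$ or $2$-connected. The resulting graph $H$ is glued from pieces of types (P1)--(P4), with the same shared edges as before.

The length of any full chain of $H$ is the length of a cycle of $G$. To see this, apply (G3) in $G$. In the pieces as in (i) and (ii), use Hamiltonian cycles through the required edges. In the pieces as in (iii), use the two required edges $ur,ur'$ and a longest $(r,r')$-path of $T$. Hence $H\in\B_{k,c}\subseteq\B_{k,\ell}$, which completes the proof of necessity.

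\subsection*{The converse}

Let $K_s+F\in\A_{k,\ell}$. A cycle that meets $K_s$ has at most $2s$ edges incident with $K_s$, and its other edges form a linear forest in $F$. A cycle inside $F$ has length at most $\lambda(F)+1$. So the circumference is at most $\ell$.

Now let $G$ be a spanning subgraph of $H\in\B_{k,\ell}$, so that $\delta(H)\ge k$. The leaves of the tree in (G1) are exactly the end pieces. So every chain extends to a full chain, and any two shared edges of a piece occur consecutively in some full chain. It follows that end pieces have at most $\ell$ vertices and that all weights are at most $\ell-2k\le k-4$.

\begin{claim}\label{cl:cone}
In a cone $\{u\}+T$, every path of $T$ that starts at a root $r$ extends to a path of $T$ from $r$ to another root. In particular, it has at most $k-3$ vertices.
\end{claim}

\begin{proof}
This is clear if $T=K_2$. Otherwise, extend the path as far as possible, keeping $r$ as an end. Its other end $z$ has all its neighbors in $T$ on the path. If $z$ is not a root, it has at least $k-1$ such neighbors, by (G2). Lemma~\ref{lem:root} then gives a path with at least $k-1$ vertices between two roots. This contradicts the bound on the weights.
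\end{proof}

Let $C$ be a cycle of $H$. Suppose first that it lies in one piece. For types (P1)--(P3) we have $|C|\le\ell$, as $\ell\ge8$. In a cone, $C$ contains a path $P$ of $T$ with at least $|C|-1$ vertices. A shortest path in $T$ from a root to $P$, followed by the longer part of $P$, has at least $|C|/2$ vertices. So $|C|\le 2k-6$ by Claim~\ref{cl:cone}.

Suppose now that $C$ lies in no piece. By (G4), some shared edge $xy$ is a chord of $C$ whose two sides lie in different components of $H-\{x,y\}$. Split $C$ along this chord into two shorter cycles, and repeat until every cycle lies in a piece. This dissects the polygon $C$ by non-crossing chords.

No cycle in a piece of type (P1)--(P4) has three shared edges. So each cycle of the dissection contains at most two chords, and these cycles form a row $C_1,\dots,C_q$. Consecutive cycles lie in different pieces, because deleting the ends of a chord does not disconnect a piece. By (G1), the pieces containing $C_1,\dots,C_q$ form a chain $Q_1,\dots,Q_q$ whose edges $e_i$ are the chords. We have
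\[
|C|=2+\sum_{i=1}^q(|C_i|-2),\qquad |C_i|-2\le\omega(e_{i-1},e_i)\quad\text{for }1<i<q.
\]
If $Q_q$ is an end piece, we use $|C_q|\le|Q_q|$. Otherwise $Q_q$ has a shared edge $f\ne e_{q-1}$ with $|C_q|-2\le\omega(e_{q-1},f)$. This is clear for (P2) and (P3), and it follows from Claim~\ref{cl:cone} for (P4). In that case we prolong the chain through $f$ until it reaches an end piece. After doing the same at $Q_1$, we have a full chain of length at least $|C|$. Hence $|C|\le\ell$, and Theorem~\ref{thm:main} is proved. \hfill$\blacksquare$

\section{The applications to longest cycles and paths}

\subsection*{Proof of Theorem~\ref{thm:formula}}

For $R\subseteq V(G)$ put $\varphi(R)=2|R|+\lambda(G-R)$. Deleting a vertex removes at most two edges from a linear forest, so $\varphi$ is non-decreasing under inclusion. Since $G$ is connected and non-Hamiltonian, $\varphi(\emptyset)=\lambda(G)\ge p(G)-1\ge c(G)$. It therefore suffices to find a vertex $v$ with $\varphi(N(v))\le c(G)$.

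Let $H$ be a saturated spanning supergraph of $G$ with $c(H)=c(G)$, and let $k=\delta(H)$. Then $c(H)\le3k-4$. By the $3$-connected case above, $H=K_s+F$ with $s\ge k$ and $2s+\lambda(F)\le c(G)$. Let $v$ have degree $k$ in $H$. As $H$ is not complete, $v$ lies in $F$, and all its neighbors lie in $K_s$. Hence $\varphi(N(v))\le\varphi(V(K_s))\le c(G)$. \hfill$\blacksquare$

\subsection*{Proof of Theorem~\ref{thm:path}}

The graph $\{u\}+G$ is $2$-connected, has minimum degree at least $k+1$, and has circumference $p(G)+1$. Also $2(k+1)\le\ell+1\le3(k+1)-4$. By Theorem~\ref{thm:main}, $p(G)\le\ell$ if and only if $G$ is a spanning subgraph of $H-u$ for some $H\in\A_{k+1,\ell+1}\cup\B_{k+1,\ell+1}$ with a universal vertex $u$.

For $H\in\A_{k+1,\ell+1}$ we may assume that $u$ lies in the clique $K_s$, since universal vertices are interchangeable. This gives the first family.

For $H\in\B_{k+1,\ell+1}$, the vertex $u$ lies in every $2$-cut, and hence on every shared edge. So all pieces are end pieces or cones with apex $u$. Deleting $u$ turns the pieces into the blocks of $H-u$, the end pieces into its end-blocks, and the shared edges into its cut vertices. The full chain between end-blocks $B$ and $B'$ has length $|B|+|B'|+h$. This gives the second family. Conversely, if a graph of the second family has minimum degree at least $k$, then its join with $u$ lies in $\B_{k+1,\ell+1}$. \hfill$\blacksquare$

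\subsection*{Proof of Theorem~\ref{thm:next}}

Theorem~\ref{thm:main} applies, as $2k+2\le3k-4$. Let $K_s+F\in\A_{k,2k+2}$. Either $s=k+1$ and $F$ has no edges, or $s=k$ and $\lambda(F)\le2$. Two disjoint edges form a linear forest together with any third edge. So in the second case the edges of $F$, if any, form $2K_2$, a triangle or a star. For a star, the graph is contained in $K_{k+1}+I_{n-k-1}$.

In a member of $\B_{k,2k+2}$, the weights along a full chain sum to at most $2$. This excludes prisms. Consider a cone in which $T$ is $2$-connected, and let $r,r'$ be roots. The graph $T-\{r,r'\}$ has no edge, since such an edge would lie on an $(r,r')$-path of length at least $3$. So every other vertex has degree $2$ in $T$, and is a root by the minimum degree condition. Applying this to all pairs of roots gives $T=K_3$.

Thus each piece other than an end piece is a triangle of weight $1$, or one of the two copies of $K_4$ in the statement, with all weights $2$. Any two pieces lie on a common full chain. So if such a $K_4$ occurs, all other pieces are end pieces of order $k+1$. Otherwise any two triangles have an edge in common, and by (G1) they all contain the same edge. \hfill$\blacksquare$

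\medskip
The same argument with $\ell=c(G)\le 2k+1$ recovers Theorem~\ref{thm:old}. In $\A_{k,2k+1}$ we have $s=k$, and $F$ has at most one edge. In $\B_{k,2k+1}$ there is either one triangle and all other pieces are copies of $K_{k+1}$, or all pieces are cliques on one edge, of order $k+1$ except for at most one of order $k+2$.

\end{document}
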